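\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,enumerate,hyperref}
\theoremstyle{plain}
\newtheorem{master}{Master}[section]
\newtheorem{prop}[master]{Proposition}
\newtheorem{thm}[master]{Theorem}
\newtheorem{lem}[master]{Lemma}
\newtheorem{cor}[master]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[master]{Definition}
\numberwithin{equation}{section}

\newcommand{\GG}{\mathbb{G}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\rest}{\upharpoonright}

\begin{document}
\title{A short proof of metrical universality for groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Doucha showed that among the complete separable groups with a bi-invariant metric bounded by $K$ there is exactly one of almost-universal disposition, and that this group is metrically universal, generic, and isometric to the Urysohn sphere. We give a short self-contained proof of all these statements. It rests on one elementary fact: if a length function $c$ on a direct product $A\times B$ is conjugation-invariant on each factor, then $A$ and $B$ act by isometries on a common metric space so that $c(a,b)$ is the uniform distance between $a$ and $b$. Graev metrics, rational approximations and Fra\"iss\'e limits are not needed.
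\end{abstract}
\maketitle

\section*{Introduction}
A universal object for a class of Polish groups may be sought in a topological or in a metric sense. In the topological sense, the isometry group of the Urysohn space contains all Polish groups (Uspenskij \cite{Us}), and the abelian Polish groups also have a universal member (Shkarin \cite{Sk}, see also Niemiec \cite{Nie}). In the metric sense the embeddings must be isometric. Doucha found a metrically universal separable abelian group with invariant metric in \cite{DoAb}. In \cite{Do} he treated non-abelian groups, where a bound on the diameter turns out to be necessary. The purpose of this note is to give a simpler proof of the main result of that paper.

\begin{thm}[Doucha {\cite[Theorem 0.1 and Section 1.5]{Do}}]\label{main}
Let $K>0$. Up to isometric isomorphism, there is exactly one separable group $\GG_K$ with a complete bi-invariant metric bounded by $K$ that is of almost-universal disposition. It has the following further properties.
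\begin{itemize}
\item Every separable group with a bi-invariant metric bounded by $K$ is isometrically isomorphic to a subgroup of $\GG_K$.
\item As a metric space, $\GG_K$ is the Urysohn sphere of diameter $K$.
\item $\GG_K$ is generic: in the space of bi-invariant metrics bounded by $K$ on the free group of countably infinite rank, with the topology of pointwise convergence, those whose completion is isometrically isomorphic to $\GG_K$ form a dense $G_\delta$ set.
\end{itemize}
\end{thm}

Almost-universal disposition is an approximate extension property for embeddings of finitely generated free groups, modelled on the defining property of the Gurarij space. Doucha's exact formulation is recalled in Definition \ref{aud}. Since truncating a bi-invariant metric at $1$ does not change the topology, the theorem has the following consequence, also from \cite{Do}.

\begin{cor}
Every topological group that is separable and has a compatible bi-invariant metric embeds topologically into the Polish group $\GG_1$.
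\end{cor}

The proof in \cite{Do}, which is the only earlier one we know, builds a Fra\"iss\'e limit of free groups with finitely generated rational metrics and then approximates general metrics by these. It depends on three separate extension theorems, each proved by an analysis of cancellation in words:
\begin{enumerate}[(a)]
\item Slutsky's theorem on Graev metrics on amalgamated free products \cite[Theorem 5.10]{Slu};
\item the extension of a bi-invariant metric from $G$ to $G\ast F(X)$, from \cite{DoUr};
\item a proposition in \cite[Section 1.2]{Do} that places two free groups with close metrics close to each other in their free product.
\end{enumerate}
We replace all three by Proposition \ref{glue}, whose proof takes about a page and uses nothing beyond the triangle inequality. The point is to construct a space on which the groups act, and to let the uniform metric on its isometry group supply the bi-invariance. The proposition applies to arbitrary metrics, so the approximation machinery is no longer needed either. Existence and genericity then come from one application of the Baire category theorem, and universality and uniqueness from one back-and-forth argument.

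Several ingredients are borrowed. The distance $\dist$ between metrics, the observation that for bounded metrics it depends essentially on short words only, and the $G_\delta$ computation are from \cite{Do}. The approximate back-and-forth is the method of Kubi\'s and Solecki \cite{KuSo}, used also in \cite{Do}; a general theory is given by Ben Yaacov \cite{BY}. The formula in Lemma \ref{amalg} is a group version of one familiar from work on the Gurarij space. Baire category in spaces of invariant metrics was used by Melleray and Tsankov \cite{MeTs}. Extending an isometric action from a subspace of $Y$ to a quotient of $A\times Y$ is a known device; see \cite{MeSc,Ro}, and \cite{DoAc} for amalgamation of actions. What we add is a metric on $A\times Y$ that keeps the extended action at a prescribed uniform distance from a second action. We have not found Proposition \ref{glue} in the literature.

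\section{Universal groups}
The plan is as follows. We work with an extension property (E) that speaks about arbitrary finite tuples, free or not. We show that almost every metric on the free group of countably infinite rank has (E). We then show that a complete separable group with (E) is universal, unique and isometric to the Urysohn sphere. At the end we compare (E) with almost-universal disposition. Theorem \ref{main} is invariant under rescaling of metrics, so we take $K=1$.

\subsection{Definitions and preliminaries}
A \emph{length function} on a group $G$ is a map $c:G\to[0,\infty)$ with $c(1)=0$, $c(g^{-1})=c(g)$ and $c(gh)\leq c(g)+c(h)$. A \emph{seminorm} is a conjugation-invariant length function bounded by $1$. It is a \emph{norm} if it vanishes only at the identity. The formula $d(g,h)=\|g^{-1}h\|$ identifies seminorms with bi-invariant pseudometrics bounded by $1$, and norms with such metrics. We always have
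\begin{equation}\label{biinv}
d(gg',hh')\leq d(g,h)+d(g',h'),\qquad d(g^{-1},h^{-1})=d(g,h).
\end{equation}
In particular, the completion of a normed group is a normed group. Powers $G^n$ carry the maximum distance.

Let $F_\infty$ be the free group on $t_1,t_2,\ldots$, let $F_n=\langle t_1,\ldots,t_n\rangle$, and let $|w|$ be the word length of $w$. For $n\leq\infty$, the set $\NN_n$ of seminorms on $F_n$ is closed in $[0,1]^{F_n}$, hence compact and metrizable. The norms form a $G_\delta$ subset of $\NN_n$. This subset is dense, because replacing $p(w)$ by $\max\{p(w),r\}$ for all $w\neq1$, where $0<r\leq 1$, turns a seminorm $p$ into a norm.

For finite $n$ and $p,q\in\NN_n$ put
$$\dist(p,q)=\sup_{w\neq1}\frac{|p(w)-q(w)|}{|w|},$$
with the value $0$ when $n=0$. Words longer than $1/\varepsilon$ contribute less than $\varepsilon$ to the supremum, and there are only finitely many other words. Hence \emph{the metric $\dist$ induces the pointwise topology of $\NN_n$}.

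The \emph{type} of a tuple $\bar a\in G^n$ in a seminormed group $G$ is the seminorm $\tp(\bar a)\in\NN_n$ given by $w\mapsto\|w(\bar a)\|$. By \eqref{biinv} we have $d(w(\bar a),w(\bar b))\leq|w|\,d(\bar a,\bar b)$, so the map $\tp:G^n\to\NN_n$ is $1$-Lipschitz.

\begin{defin}
A \emph{problem} in a seminormed group $G$ is a quadruple $(\bar a,q,\varepsilon,\eta)$, where $\bar a\in G^m$, $q\in\NN_n$, $0\leq m<n<\infty$, $\varepsilon,\eta>0$, and
$$\dist(\tp(\bar a),q\rest F_m)<\varepsilon.$$
A \emph{solution} is a tuple $\bar b\in G^n$ such that
$$d(a_i,b_i)<\varepsilon\quad(i\leq m)\qquad\text{and}\qquad\dist(\tp(\bar b),q)<\eta.$$
We say that $G$ has \emph{property} (E) if every problem in $G$ has a solution.
\end{defin}

\begin{lem}\label{dense}
The solutions of a problem form an open subset of $G^n$. To verify {\rm(E)}, it is enough to solve the problems in which $\varepsilon>\eta$ are rational and $\bar a$, $q$ belong to prescribed dense subsets of $G^m$, $\NN_n$. In particular, a dense subgroup of $G$ has {\rm(E)} if and only if $G$ does.
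\end{lem}
\begin{proof}
Openness follows from the continuity of $\tp$. Given a problem $(\bar a,q,\varepsilon,\eta)$, choose rationals $\varepsilon',\eta'$ with
$$\dist(\tp(\bar a),q\rest F_m)<\varepsilon'<\varepsilon,\qquad 0<\eta'<\min\{\varepsilon',\eta/2\}.$$
Choose $\bar a'$, $q'$ in the dense sets, so close to $\bar a$, $q$ that $(\bar a',q',\varepsilon',\eta')$ is a problem, $d(\bar a,\bar a')<\varepsilon-\varepsilon'$ and $\dist(q,q')<\eta/2$. Any solution of the new problem solves the old one.
\end{proof}

\subsection{Gluing actions and constructing the group}
The following proposition is the heart of the proof. The function $c$ in it need not be conjugation-invariant on all of $A\times B$.

\begin{prop}\label{glue}
Let $A$, $B$ be groups and let $c$ be a length function on $A\times B$ such that $c(\cdot,1)$ and $c(1,\cdot)$ are conjugation-invariant. Then $A$ and $B$ act by isometries on a metric space $\Omega$ so that
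$$\sup_{\omega\in\Omega}d(a\omega,b\omega)=c(a,b)\qquad(a\in A,\ b\in B).$$
Consequently, there are a normed group $\Gamma$ and homomorphisms $\alpha:A\to\Gamma$, $\beta:B\to\Gamma$ with $d(\alpha(a),\beta(b))=\min\{1,c(a,b)\}$ for all $a,b$.
\end{prop}
\begin{proof}
We enlarge the domains of the two actions in turn. Suppose that $X\subseteq Y$ are metric spaces, that $A$ acts on $X$ and $B$ acts on $Y$, both by isometries, and that
\begin{equation}\label{stage}
d(ax,bx)\leq c(a,b),\qquad d(y,by)\leq c(1,b)
\end{equation}
for all $a\in A$, $b\in B$, $x\in X$, $y\in Y$. We claim that the action of $A$ extends to an isometric action on a metric space $Z\supseteq Y$ such that
\begin{equation}\label{next}
d(ay,by)\leq c(a,b),\qquad d(z,az)\leq c(a,1)
\end{equation}
for all $a\in A$, $b\in B$, $y\in Y$, $z\in Z$.

Think of a pair $\xi=(a,y)\in A\times Y$ as the future point $ay$. For $x\in X$, its distance from $x$ has to be $h_x(\xi)=d(y,a^{-1}x)$. For $\xi=(a,y)$ and $\xi'=(a',y')$ put
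\begin{align*}
\sigma(\xi,\xi')&=\inf_{b\in B}\big(c(a^{-1}a',b)+d(y,by')\big),\\
\tau(\xi,\xi')&=\inf_{x\in X}\big(h_x(\xi)+h_x(\xi')\big),
\end{align*}
with $\tau=\infty$ if $X$ is empty, and let $\rho=\min\{\sigma,\tau\}$.

\emph{The function $\rho$ is a pseudometric.} The function $\sigma$ is one, because $c$ is a length function and $B$ acts by isometries: replace $b$ by $b^{-1}$ for symmetry, and multiply the two elements of $B$ for the triangle inequality. Clearly $\tau$ is symmetric. Let $x,v\in X$, $b\in B$, and write $u=a'^{-1}x\in X$. Using the first inequality of \eqref{stage}, and then the fact that $A$ acts by isometries, we get
\begin{align*}
h_x(\xi)&\leq d(y,by')+d(by',bu)+d(bu,a^{-1}a'u)\\
&\leq d(y,by')+h_x(\xi')+c(a^{-1}a',b),\\
h_x(\xi)&\leq h_v(\xi)+d(v,x)\leq h_v(\xi)+h_v(\xi')+h_x(\xi').
\end{align*}
Taking infima over $b$ and $v$ gives $h_x(\xi)\leq\rho(\xi,\xi')+h_x(\xi')$. Therefore
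$$\tau(\xi,\xi'')\leq\rho(\xi,\xi')+\tau(\xi',\xi'').$$
This inequality, its mirror image and the triangle inequality for $\sigma$ cover all cases of the triangle inequality for $\rho$.

Let $Z$ be the metric quotient of $(A\times Y,\rho)$. The action $g(a,y)=(ga,y)$ of $A$ preserves $\sigma$. It also preserves $\tau$, since $h_{gx}(g\xi)=h_x(\xi)$. So $A$ acts on $Z$ by isometries. It remains to make three observations.
\begin{itemize}
\item The map $y\mapsto(1,y)$ is isometric. Indeed, $\sigma((1,y),(1,y'))=d(y,y')$ by the second inequality of \eqref{stage}, and $\tau((1,y),(1,y'))\geq d(y,y')$. We use this map to regard $Y$ as a subspace of $Z$.
\item The new action extends the old one. Indeed, for $x\in X$ the function $h_{ax}$ vanishes at both $(a,x)$ and $(1,ax)$, so these pairs are the same point of $Z$.
\item The inequalities \eqref{next} hold, because $\sigma((1,by),(a,y))\leq c(a,b)$ and $\sigma((a',y),(aa',y))\leq c(a'^{-1}aa',1)=c(a,1)$.
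\end{itemize}
This proves the claim.

Now \eqref{next} is just \eqref{stage} for the pair $Y\subseteq Z$, with the roles of $A$ and $B$ exchanged. So the claim can be applied repeatedly. Start with $X_0=\emptyset$ and with $X_1$ the metric quotient of $B$ under the pseudometric $c(1,y^{-1}y')$, on which $B$ acts by left translations. Here \eqref{stage} holds by the conjugation-invariance of $c(1,\cdot)$. We obtain spaces $X_0\subseteq X_1\subseteq X_2\subseteq\ldots$, with compatible actions of $A$ on the even terms and of $B$ on the odd ones. Both groups act on the union $\Omega$, and $d(a\omega,b\omega)\leq c(a,b)$ for all $\omega\in\Omega$.

Equality holds at the class $o\in X_1$ of the identity of $B$. Indeed, $\tau=\infty$ in the construction of $X_2$, so
$$d(bo,ao)=\inf_{b'\in B}\big(c(a,b')+c(1,b'^{-1}b)\big)\geq c(a,b).$$

Finally, let $\Gamma$ be the isometry group of $\Omega$ with the bi-invariant metric $\min\{1,\sup_\omega d(g\omega,h\omega)\}$.
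\end{proof}

A first choice of $c$ shows that each problem can be solved in some larger group.

\begin{lem}\label{amalg}
Let $A$ be a seminormed group, $\bar a\in A^m$, $q\in\NN_n$ with $m\leq n<\infty$, and $\delta=\dist(\tp(\bar a),q\rest F_m)$. Then there are a normed group $\Gamma$, an isometric homomorphism $\alpha:A\to\Gamma$ and a tuple $\bar b\in\Gamma^n$ of type $q$ such that $d(\alpha(a_i),b_i)\leq\delta$ for $i\leq m$.
\end{lem}
\begin{proof}
For $a\in A$ and $b\in F_n$ put
$$c(a,b)=\inf_{w\in F_m}\big(d(a,w(\bar a))+\delta|w|+q(w^{-1}b)\big).$$
By \eqref{biinv}, applied in $A$ and in $(F_n,q)$, this is a length function on $A\times F_n$. The definition of $\delta$ gives
$$\delta|w|+q(w)\geq\|w(\bar a)\|,\qquad \|w(\bar a)\|+\delta|w|\geq q(w).$$
Hence $c(a,1)=\|a\|$ and $c(1,b)=q(b)$, the infimum being attained at $w=1$ in both cases. Taking $w=t_i$ shows that $c(a_i,t_i)\leq\delta$ for $i\leq m$. Apply Proposition \ref{glue} and let $b_i=\beta(t_i)$ for $i\leq n$.
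\end{proof}

\begin{thm}\label{baire}
The norms $p$ such that $(F_\infty,p)$ has {\rm(E)} form a dense $G_\delta$ subset of $\NN_\infty$.
\end{thm}
\begin{proof}
Fix $m<n$, a tuple $\bar a\in(F_\infty)^m$, a seminorm $q$ from a fixed countable dense subset of $\NN_n$, and rationals $\varepsilon>\eta>0$. Let $U$ be the set of $p\in\NN_\infty$ such that $(\bar a,q,\varepsilon,\eta)$ either is not a problem in $(F_\infty,p)$ or has a solution there. There are countably many sets $U$, and by Lemma \ref{dense} their intersection consists exactly of the seminorms with (E). The norms form a dense $G_\delta$ set, so by the Baire category theorem it suffices to show that each $U$ is a dense $G_\delta$ set.

The type of a fixed tuple depends continuously on $p$. So $U$ is the union of a closed set and an open set, and is $G_\delta$.

For density, let $p\notin U$; then our quadruple is a problem in $(F_\infty,p)$. Take any $k$ such that $\bar a$ lies in $F_k$. Lemma \ref{amalg}, applied to $A=(F_k,p\rest F_k)$, gives $\Gamma$, $\alpha$ and $\bar b$. Extend $\alpha$ to $F_\infty$ by sending $t_{k+i}$ to $b_i$ for $i\leq n$ and all later generators to $1$, and put $p_k(w)=\|\alpha(w)\|$. The tuple $(t_{k+1},\ldots,t_{k+n})$ solves the problem in $(F_\infty,p_k)$, so $p_k\in U$. Since $p_k$ agrees with $p$ on $F_k$, we have $p_k\to p$ as $k\to\infty$.
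\end{proof}

Fix one such norm, and let $\GG$ be the completion of $F_\infty$ with respect to it. Then $\GG$ is a complete separable normed group, and it has (E) by Lemma \ref{dense}.

\subsection{Embeddings and uniqueness}
\begin{thm}\label{embed}
Every separable normed group $H$ admits an isometric monomorphism into $\GG$. If $H$ is complete and has {\rm(E)}, then it is isometrically isomorphic to $\GG$.
\end{thm}
\begin{proof}
Starting from the empty tuples, we construct $\bar a^n\in H^n$ and $\bar b^n\in\GG^n$ such that, for all $n$ and $i\leq n$,
$$\dist(\tp(\bar a^n),\tp(\bar b^n))<2^{-n},\qquad d(a^n_i,a^{n+1}_i)<2^{-n},\qquad d(b^n_i,b^{n+1}_i)<2^{-n}.$$
In a \emph{forth} step we obtain $\bar a^{n+1}$ by appending any chosen element of $H$ to $\bar a^n$, and we let $\bar b^{n+1}$ be a solution of the problem
$$(\bar b^n,\ \tp(\bar a^{n+1}),\ 2^{-n},\ 2^{-n-1})$$
in $\GG$. If $H$ has (E), we can also make a \emph{back} step, in which the two groups exchange roles.

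For the first assertion make only forth steps. For the second, alternate the two kinds. On each side where elements are appended, let them run through a countable dense set, taking each value infinitely often.

The limits $a_i=\lim_n a_i^n$ and $b_i=\lim_n b_i^n$ exist. (In the first case $a_i^n$ does not depend on $n$, so $H$ need not be complete.) By continuity, $(a_1,\ldots,a_n)$ and $(b_1,\ldots,b_n)$ have the same type for every $n$. Hence $a_i\mapsto b_i$ defines an isometric isomorphism between the subgroups generated by the two sequences.

An element appended to $\bar a^n$ lies within $2^{-n}$ of $a_{n+1}$. So the $a_i$ are dense in $H$, and the isomorphism extends to an isometric monomorphism $H\to\GG$. In the second case the $b_i$ are dense in $\GG$ for the same reason. The image is then dense and complete, so it is all of $\GG$.
\end{proof}

\subsection{The underlying metric space}
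Let $S$ be a nonempty finite subset of a metric space of diameter at most $1$. A map $f:S\to[0,1]$ is \emph{Kat\v etov} if
$$|f(s)-f(s')|\leq d(s,s')\leq f(s)+f(s')\qquad(s,s'\in S),$$
and a point $z$ \emph{realizes} $f$ if $d(z,s)=f(s)$ for all $s\in S$. The Urysohn sphere of diameter $1$ is, up to isometry, the unique nonempty complete separable metric space of diameter at most $1$ in which all such maps are realized; see \cite{Ur,Mel}.

\begin{thm}\label{urysohn}
The metric space $\GG$ is isometric to the Urysohn sphere of diameter $1$.
\end{thm}
\begin{proof}
Let $f$ be a Kat\v etov map on $S=\{a_1,\ldots,a_m\}\subseteq\GG$. We first realize $f$ in a larger group, by a second choice of $c$. For $a\in\GG$ and $k\in\mathbb{Z}$ put
$$c(a,t_1^k)=\inf\big(d(a,s_1^{k_1}\cdots s_r^{k_r})+f(s_1)+\ldots+f(s_r)\big),$$
where the infimum is over all $r\geq0$, $s_j\in S$ and $k_j=\pm1$ with $\sum_j k_j=k$. By \eqref{biinv}, $c$ is a length function on $\GG\times F_1$. If $k_j=-k_{j+1}$, then deleting these two factors moves the product by $d(s_j,s_{j+1})\leq f(s_j)+f(s_{j+1})$, so it does not increase the expression under the infimum. We may thus assume that all $k_j$ have the same sign, which gives
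$$c(a,1)=\|a\|,\qquad c(a,t_1)=\min_{s\in S}\big(d(a,s)+f(s)\big).$$
The last value equals $f(a)$ when $a\in S$. As $F_1$ is abelian, Proposition \ref{glue} applies. The resulting $\alpha$ is isometric, and $d(\alpha(a_i),\beta(t_1))=f(a_i)$.

Let $q\in\NN_{m+1}$ be the type of $(\alpha(a_1),\ldots,\alpha(a_m),\beta(t_1))$. Then $q\rest F_m=\tp(\bar a)$ and $q(t_i^{-1}t_{m+1})=f(a_i)$. For any $\varepsilon>0$, a solution $\bar b$ of the problem $(\bar a,q,\varepsilon,\varepsilon)$ in $\GG$ satisfies $|d(a_i,b_{m+1})-f(a_i)|<3\varepsilon$ for $i\leq m$. So every Kat\v etov map is realized in $\GG$ with arbitrarily small error.

The error is removed in the usual way. For $z\in\GG$ let
$$e(z)=\max_{s\in S}|d(z,s)-f(s)|.$$
The Kat\v etov inequalities give $|d(z,s)-f(s)|\leq e(z)\leq d(z,s)+f(s)$ for every $s\in S$. This says that setting $f(z)=e(z)$ extends $f$ to a Kat\v etov map on $S\cup\{z\}$. If $e(z)>0$, realizing this extension with small error gives $z'$ with $e(z')\leq e(z)/2$ and $d(z,z')\leq2e(z)$. Iterating, we either reach a point with $e=0$ or obtain a Cauchy sequence converging to one.
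\end{proof}

\subsection{Almost-universal disposition and the proof of the theorem}
We now state the property from \cite[Section 1.5]{Do}, writing norms in place of bi-invariant metrics. For a homomorphism $\iota$ into a normed group, $\iota^*$ denotes the seminorm $w\mapsto\|\iota(w)\|$.

\begin{defin}\label{aud}
A complete normed group $G$ is of \emph{almost-universal disposition} if it has a dense subgroup $H\cong F_\infty$ with the following property.
\begin{enumerate}
\item[$(*)$] Let $\varepsilon>\eta>0$ and $0\leq m<n$. Let $q$ be a norm on $F_n$ and $\iota:F_m\to G$ a monomorphism with $\dist(\iota^*,q\rest F_m)<\varepsilon$. Then there is a monomorphism $\kappa:F_n\to H$ such that $d(\iota(t_i),\kappa(t_i))<\varepsilon$ for $i\leq m$ and $\dist(\kappa^*,q)<\eta$.
\end{enumerate}
\end{defin}

\begin{lem}\label{equiv}
Let $H\cong F_\infty$ be a dense subgroup of a normed group $G$. Then $(*)$ holds if and only if $G$ has {\rm(E)}.
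\end{lem}
\begin{proof}
Call a tuple $\bar a$ \emph{free} if $w\mapsto w(\bar a)$ is injective. Condition $(*)$ says that every problem with $\bar a$ free, $q$ a norm and $\varepsilon>\eta$ has a free solution in $H^n$. Norms are dense in $\NN_n$. So, by Lemma \ref{dense}, it suffices to show that under either condition the free tuples from $H$ are dense in $G^n$ for every $n$.

Let $0<r\leq1$, and consider the problem with $m=0$, $n=1$, $\varepsilon=2r$, $\eta=r$ and $q(w)=r$ for $w\neq1$. Under either condition it has a solution $u\in H$, and then $0<\|u\|<2r$.

Identify $H$ with $F_\infty$, and let $a_1,\ldots,a_n\in H$. Choose $k$ with $u,a_1,\ldots,a_n\in F_k$ and put $u_i=t_{k+i}\,u\,t_{k+i}^{-1}$. The tuple $(t_1,\ldots,t_k,u_1,\ldots,u_n)$ is free. Indeed, if in a reduced word in these elements we write each maximal power $u_i^j$ as $t_{k+i}u^jt_{k+i}^{-1}$, then no letter $t_{k+i}^{\pm1}$ cancels. The subgroup generated by this tuple therefore has an endomorphism that kills $F_k$ and fixes each $u_i$. It sends $a_iu_i$ to $u_i$, so $(a_1u_1,\ldots,a_nu_n)$ is free as well. Finally, $d(a_i,a_iu_i)=\|u\|<2r$.
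\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The group $\GG$ has (E) and contains $F_\infty$ densely, so it is of almost-universal disposition by Lemma \ref{equiv}. By the same lemma, any other complete normed group of almost-universal disposition has (E). Being separable, it is isometrically isomorphic to $\GG$ by Theorem \ref{embed}. That theorem also gives universality, and Theorem \ref{urysohn} identifies the metric space.

For a norm $p$ on $F_\infty$, Lemma \ref{dense} and Theorem \ref{embed} show that the completion of $(F_\infty,p)$ is isometrically isomorphic to $\GG$ exactly when $(F_\infty,p)$ has (E). By Theorem \ref{baire}, these $p$ form a dense $G_\delta$ set in $\NN_\infty$, and hence in the subspace of norms. For general $K$, multiply all metrics by $K$.
\end{proof}

\section{Concluding remarks}
\subsection{The scope of the gluing proposition}
The hypothesis of Proposition \ref{glue} is also necessary: for any homomorphisms $\alpha$, $\beta$ into a group with bi-invariant metric, $d(\alpha(a),\beta(b))$ is a length function on $A\times B$ that is conjugation-invariant on each factor. If $A$ and $B$ carry bi-invariant metrics that agree on a common subgroup $C$, then the choice $c(a,b)=\inf_{h\in C}(d(a,h)+d(h,b))$ yields isometric embeddings of $A$ and $B$ into one group that agree on $C$. Slutsky's theorem \cite{Slu} says more when $C$ is closed, since it provides a metric on the amalgamated free product itself. That additional information is not needed for Theorem \ref{main}.

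\subsection{The role of the bound}
Proposition \ref{glue} does not require $c$ to be bounded. The essential use of the bound is the fact that $\dist$ induces the pointwise topology on $\NN_n$, which is therefore separable. Doucha \cite[Section 2]{Do} shows that separability fails for unbounded metrics on $F_3$, and deduces that no separable group is metrically universal for all separable groups with bi-invariant metric.

\end{document}
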